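\documentclass[aps,prd,preprint,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\I}{{\rm i}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cc}{{\rm c.c.}}

\begin{document}

\title{Relaxed Tadpoles in Type IIB Minkowski Flux Vacua}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chen, Hu, Li and Nanopoulos conjectured that RR, NSNS, non-geometric and S-dual fluxes cannot relax the tadpole conditions in supersymmetric Minkowski vacua of the Type IIB $\mathbf{T^6}$ orientifold. We determine when this is true, using only their flux constraints. On the unfactorized torus, we show that tadpoles for non-parallel seven-branes force the S-dual flux to vanish in some duality frame. Every Minkowski or de Sitter critical point of the tree-level potential, supersymmetric or not, then has a positive flux contribution to the D3-brane tadpole. Chiral seven-brane models with relaxed tadpoles therefore cannot be lifted from AdS at tree level. On the factorized torus, with all 64 fluxes and no isotropy, we classify the supersymmetric Minkowski vacua whose superpotential contains all three K\"ahler moduli. There are three families, and none has relaxed tadpoles. If a K\"ahler modulus is absent, the conjecture is false. We give integer fluxes with six massive moduli and an arbitrarily negative D3-brane tadpole, and others for which the D3-brane and D7-brane tadpoles are both arbitrarily negative.
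\end{abstract}

\maketitle

\section{Introduction}

A realistic string vacuum needs both chiral matter and a potential for the moduli, and on Type II orientifolds these two requirements compete. Chiral matter comes from intersecting or magnetized D-branes~\cite{BCLS}, and the potential comes from fluxes~\cite{GVW,GKP}. Both carry RR charge, and the orientifold planes cancel only a fixed amount of it. In Type IIB theory the supersymmetric three-form fluxes have positive D3-brane charge, which leaves little room for a three-family model~\cite{MS}.

The non-geometric flux $Q$~\cite{STW} and its S-dual $P$~\cite{ACFI} seemed to remove this difficulty. With them one finds supersymmetric Minkowski vacua in which the fluxes contribute negatively to the tadpoles, and Pati-Salam models were built on such vacua~\cite{CLLN,CLN}. Aldazabal, C\'amara and Rosabal then derived stronger constraints from the flux algebra~\cite{ACR}, and these models did not survive.

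Chen, Hu, Li and Nanopoulos~\cite{CHLN} therefore asked: {\it can fluxes that obey the stronger constraints relax the tadpole conditions in a supersymmetric Minkowski vacuum?} They conjectured that they cannot, because some flux contribution to the D3-brane or seven-brane tadpoles must be positive once the moduli are properly stabilized. Their evidence was an analysis of isotropic fluxes, in which proper stabilization is tested by the positivity of the real parts of the moduli. They also found relaxed tadpoles in AdS vacua, and left open whether these can be lifted.

Several related results are known. For $P=0$, the dependence of the potential on the dilaton shows that a vacuum with non-negative energy cannot have sources of positive total tension~\cite{HKTT,Silverstein,Plauschinn}, as in the theorem of Maldacena and N\'u\~nez~\cite{MN}. Further no-go results for $P=0$ are given in Refs.~\cite{dCGM,PQS}. This argument does not cover $P\neq0$, since $P$ scales differently with the dilaton. For $P\neq 0$, isotropic Minkowski vacua were studied in Ref.~\cite{GW}, and Ref.~\cite{AMNR} showed that the full constraints forbid isotropic supersymmetric ones with all moduli fixed. We know of no earlier treatment of the conjecture for general fluxes under the constraints of Ref.~\cite{CHLN} alone.

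In this paper we establish four statements. The first two hold on $\mathbf{T^6}$ with all components of $F$, $H$, $Q$ and $P$.
\begin{itemize}
\item[(A)] {\it If the seven-brane tadpoles are relaxed and the corresponding seven-branes are not all parallel, then they all have the same type $(p,q)$, and $pP=qQ$.}
\item[(B)] {\it In that situation, every Minkowski or de Sitter critical point of the tree-level potential has a strictly positive flux contribution to the D3-brane tadpole. Supersymmetry is not required.}
\end{itemize}
The other two concern the factorized model of Ref.~\cite{CHLN}, with seven moduli and 64 independent fluxes.
\begin{itemize}
\item[(C)] {\it If the superpotential depends on all three K\"ahler moduli, every supersymmetric Minkowski vacuum belongs to one of three explicit families. In each vacuum, either a flux contribution to a D3-, D7- or NS7-brane tadpole is positive, or all the D3-brane and seven-brane contributions vanish.}
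\item[(D)] {\it If it depends on only two K\"ahler moduli, or on only one, there are supersymmetric Minkowski vacua with no positive contribution and an arbitrarily negative D3-brane contribution.}
\end{itemize}
Chirality from seven-branes requires non-parallel stacks, so (B) proves the conjecture for such models and answers the lifting question negatively at tree level. Statements (C) and (D) settle the conjecture in its original setting. The examples in (D) also show that the hypotheses of (A), (B) and (C) cannot be dropped.

Section II recalls the flux constraints. In Section III we derive a cubic identity from them and prove (A) and (B). In Section IV we rewrite the constraints and vacuum equations of the factorized model. We prove (C) in Section V and (D) in Section VI, and conclude in Section VII.

\section{Flux Algebra and Tadpole Conditions}

We consider the $\mathbf{T^6}$ orientifold with 64 O3-planes. The fluxes form two S-duality doublets, $F_\alpha=(F,H)$ and $Q_\alpha=(Q,P)$, with $\alpha=1,2$. As usual $Q^{ab}_a=P^{ab}_a=0$, and $\tilde F^{abc}=\frac1{3!}\epsilon^{abcdef}F_{def}$. The constraints on the bulk fluxes are the following~\cite{ACR,CHLN}.
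\begin{itemize}
\item Antisymmetry of commutators:
\begin{align}
Q^{ab}_eP^{ec}_d&=P^{ab}_eQ^{ec}_d~,\label{c1}\\
Q^{ab}_e\tilde H^{cde}-P^{ab}_e\tilde F^{cde}&=Q^{cd}_e\tilde H^{abe}-P^{cd}_e\tilde F^{abe}~.\label{c2}
\end{align}
\item Bianchi identities:
\begin{equation}
(Q_\alpha)^{[ab}_e\,(Q_\beta)^{c]e}_d=0\qquad\mbox{for all }\alpha,\beta~.\label{c3}
\end{equation}
\end{itemize}
The remaining Bianchi identity listed in Ref.~\cite{CHLN} is an antisymmetrization of Eq.~(\ref{c2}). There are also Freed-Witten conditions and an antisymmetry condition that involve the world-volume fluxes. We do not need them for (A)--(C), and we check them for the examples.

The fluxes contribute a number $N_0$ to the D3-brane tadpole, and the branes must carry total D3-brane charge
\begin{equation}
\mathcal Q=16-N_0~.\label{d3}
\end{equation}
With $(QF)_{mn}=\frac12Q^{ab}_{[m}F_{n]ab}$, the contributions to the seven-brane tadpoles are the two-forms
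\begin{equation}
\mathcal N_{11}=QF~,\qquad \mathcal N_{12}=\mathcal N_{21}=\tfrac12(QH+PF)~,\qquad \mathcal N_{22}=PH~.
\end{equation}
We call the seven-brane tadpoles {\it relaxed} if they can be cancelled by seven-branes that are holomorphic in some common complex structure. This means
\begin{equation}
\mathcal N_{\alpha\beta}=-\sum_I s^I_\alpha s^I_\beta\,\pi_I~,\qquad s^I=(p_I,q_I)\neq0~,\qquad \pi_I=\I\,\theta_I\wedge\bar\theta_I~.\label{relaxed}
\end{equation}
Here $\theta_I\neq0$ is a constant $(1,0)$-form normal to the $I$-th stack, scaled to include its multiplicity. The complex structure need not be that of a vacuum, and $p_I,q_I$ may be real. Let $\Pi_I$ be the plane of real one-forms spanned by $\re\theta_I$ and $\im\theta_I$. Two stacks are {\it parallel} if $\Pi_I=\Pi_K$.

Since there are no O7-planes, Eq.~(\ref{relaxed}) holds in every model whose seven-brane charge is carried by mutually supersymmetric seven-branes. Parallel seven-branes and D3-branes have vanishing intersection numbers, so a chiral model of this kind has non-parallel stacks.

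\section{Seven-Brane Tadpoles and the Lifting of AdS Vacua}

\subsection{A Cubic Identity}

We use the known identification of the fluxes with an embedding tensor of $N=4$ supergravity~\cite{ACR,SW}. Let $\mathfrak g=\R^6$ have basis $X^a$, and regard $Q_\alpha$ as a bracket and $\tilde F_\alpha$ as a three-form on $\mathfrak g$. Give $\mathfrak g\oplus\mathfrak g^*$ its natural symmetric pairing $\langle\,,\rangle$. For $x,y,z\in\mathfrak g$ and $\xi\in\mathfrak g^*$, define three-forms $f_\alpha$ on this space by
\begin{equation}
f_\alpha(x,y,z)=\tilde F_\alpha(x,y,z)~,\qquad f_\alpha(x,y,\xi)=\xi(Q_\alpha(x,y))~,
\end{equation}
and let them vanish when two or more arguments lie in $\mathfrak g^*$. Set
\begin{equation}
\langle[A,B]_\alpha,C\rangle=f_\alpha(A,B,C)~,\qquad \mathcal M_{\alpha\beta}(A,B;C,D)=\langle[A,B]_\alpha,[C,D]_\beta\rangle~.
\end{equation}
Up to the order of the arguments, the non-zero components are
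\begin{align}
\mathcal M_{\alpha\beta}(x,y;z,\xi)&=\xi\big(Q_\beta(Q_\alpha(x,y),z)\big)~,\label{M1}\\
\mathcal M_{\alpha\beta}(x,y;z,w)&=\tilde F_\alpha(x,y,Q_\beta(z,w))+\tilde F_\beta(z,w,Q_\alpha(x,y))~.\label{M2}
\end{align}
Thus Eqs.~(\ref{c1}) and (\ref{c2}) say that $\mathcal M_{\alpha\beta}=\mathcal M_{\beta\alpha}$ for all arguments.

Now consider the cyclic sum over $x,y,z$,
\begin{equation}
\mathcal J_{\alpha\beta}(x,y,z;D)=\sum_{\rm cyc}\mathcal M_{\alpha\beta}(x,y;z,D)=\sum_{\rm cyc}\big\langle[[x,y]_\alpha,z]_\beta,D\big\rangle~.
\end{equation}
For $D=[X^a,X^b]_\gamma$, each term on the right is of the form $\mathcal M_{\beta\gamma}([x,y]_\alpha,z;X^a,X^b)$, which is symmetric in $\beta$ and $\gamma$. By Eqs.~(\ref{M1}) and (\ref{c3}), the part of $D$ in $\mathfrak g^*$ does not contribute to $\mathcal J$. Hence
\begin{equation}
\epsilon^{\beta\gamma}\mathcal J_{\alpha\beta}\big(x,y,z;Q_\gamma(X^a,X^b)\big)=0~.\label{cubic0}
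\end{equation}

Since $\mathcal J_{\alpha\beta}$ is symmetric in $\alpha,\beta$, Eq.~(\ref{M2}) shows that on $\mathfrak g$ it is a non-zero multiple of $(Q_\alpha)^{[ab}_e\tilde F_\beta^{cd]e}+(\alpha\leftrightarrow\beta)$. For traceless $Q_\alpha$, the $\epsilon$-dual of this tensor is proportional to $\mathcal N_{\alpha\beta}$. Duality turns the contraction in Eq.~(\ref{cubic0}) into a wedge product. In terms of the one-forms $Q^{ab}=Q^{ab}_cdx^c$ and $P^{ab}=P^{ab}_cdx^c$, we obtain
\begin{equation}
\boxed{\ \mathcal N_{\alpha1}\wedge P^{ab}=\mathcal N_{\alpha2}\wedge Q^{ab}\ }\qquad\mbox{for all }\alpha,a,b~.\label{cubic}
\end{equation}

\subsection{Non-Parallel Seven-Branes}

We use an elementary positivity property. If $\omega$ is a constant K\"ahler form and $\theta,\theta'$ are $(1,0)$-forms, then $(\I\theta\wedge\bar\theta)\wedge(\I\theta'\wedge\bar\theta')\wedge\omega$ is a non-negative multiple of the volume form. It vanishes only if $\theta\wedge\theta'=0$.

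Assume Eq.~(\ref{relaxed}), and define $v_I^{ab}=p_IP^{ab}-q_IQ^{ab}$. The two components of Eq.~(\ref{cubic}) become
\begin{equation}
\sum_Ip_I\,\pi_I\wedge v_I^{ab}=0~,\qquad \sum_Iq_I\,\pi_I\wedge v_I^{ab}=0~.
\end{equation}
Let $\mathsf J$ be the complex structure acting on one-forms. For fixed $a,b$, wedge the first equation with $\mathsf JP^{ab}$ and the second with $\mathsf JQ^{ab}$, and subtract:
\begin{equation}
\sum_I\pi_I\wedge v_I^{ab}\wedge\mathsf Jv_I^{ab}=0~.
\end{equation}
For a real one-form, $v\wedge\mathsf Jv$ is a fixed multiple of $\I v^{1,0}\wedge\overline{v^{1,0}}$. By positivity every term vanishes, so
\begin{equation}
v_I^{ab}\in\Pi_I\qquad\mbox{for all }I,a,b~.\label{normal}
\end{equation}

Next, Eq.~(\ref{relaxed}) gives
\begin{equation}
(p_IP-q_IQ)(p_IH-q_IF)=-\sum_K(p_Iq_K-q_Ip_K)^2\,\pi_K~.
\end{equation}
The left side is a sum of two-forms, each with a factor $v_I^{ab}$. By Eq.~(\ref{normal}) its wedge product with $\pi_I$ vanishes. Positivity now gives
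\begin{equation}
(p_Iq_K-q_Ip_K)\,\theta_I\wedge\theta_K=0\qquad\mbox{for all }I,K~.
\end{equation}
So any two non-parallel stacks have proportional charges.

Suppose that the stacks $I$ and $K$ are not parallel. Any other stack is non-parallel to at least one of them, so all the charges are proportional to a single $(p,q)$. Equation~(\ref{normal}) then gives $pP^{ab}-qQ^{ab}\in\Pi_I\cap\Pi_K=\{0\}$. This proves (A). After an S-duality rotation, which preserves $N_0$, we have
\begin{equation}
P=0~,\qquad QH=0~,\label{frame}
\end{equation}
and the only seven-brane tadpole is that of the D7-branes.

\subsection{Minkowski and de Sitter Critical Points}

In the frame (\ref{frame}) we can apply the dilaton argument of Refs.~\cite{HKTT,Silverstein,Plauschinn}. We allow any D-branes and anti-D-branes of this frame that cancel the tadpoles, with any magnetization. Let $\varphi$ be the four-dimensional dilaton. We use the standard tree-level potential for RR, NSNS and $Q$ fluxes with smeared sources~\cite{HKTT,BGHS},
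\begin{equation}
V=e^{2\varphi}U_{\rm NS}+e^{3\varphi}U_{\rm loc}+e^{4\varphi}U_{\rm RR}~.\label{V}
\end{equation}
The coefficients do not depend on $\varphi$ at fixed string-frame metric and axions. Here $U_{\rm RR}\geq0$ is the squared norm of the RR field strength, and $U_{\rm loc}$ is a positive multiple of the net tension $\mathcal T-16$, where $\mathcal T$ is the total brane tension in D3-brane units. The sign of $U_{\rm NS}$ plays no role. We rederive this form for the factorized model in Section IV.

Equation~(\ref{V}) implies
\begin{equation}
\partial_\varphi V-2V=e^{3\varphi}U_{\rm loc}+2e^{4\varphi}U_{\rm RR}~.\label{slope}
\end{equation}
A critical point with $V\geq0$ therefore has $\mathcal T\leq16$. A brane with induced metric $g$ and world-volume flux $\mathcal F$ has tension $\int\sqrt{\det(g+\mathcal F)}$ and D3-brane charge $\pm\int{\rm Pf}\,\mathcal F$. The tension is never smaller than the charge, and it is strictly larger for a brane that wraps a cycle. Such a brane is present because the D7-brane tadpole is non-zero. With Eq.~(\ref{d3}) we conclude that
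\begin{equation}
N_0=16-\mathcal Q\ \geq\ \mathcal T-\mathcal Q\ >\ 0~.
\end{equation}
This proves (B). If instead $N_0\leq0$, then $\partial_\varphi V>2V$ everywhere, and all critical points are AdS.

\section{Flux Constraint Equations and Vacuum Conditions on the Factorized Torus}

\subsection{The Constraints in Polynomial Form}

We now keep the 64 fluxes that are invariant under $\Z_2\times\Z_2$. Following Ref.~\cite{CHLN}, we write the moduli as $S=-\I\sigma$, $T_k=-\I\tau_k$ and $U_k=-\I\rho_k$. In a vacuum all of $\sigma,\tau_k,\rho_k$ must lie in the upper half plane. Throughout, $(i,j,k)$ denotes a permutation of $(1,2,3)$. The superpotential is
\begin{equation}
\W=G+\sum_k\tau_kR_k~,\qquad G=F+\sigma H~,\qquad R_k=Q_k+\sigma P_k~,
\end{equation}
where, with $\hat\rho_i=\rho_j\rho_k$,
\begin{align}
F&=e_0+\textstyle\sum_l(e_l\rho_l+q_l\hat\rho_l)-m\rho_1\rho_2\rho_3~,\nonumber\\
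H&=h_0+\textstyle\sum_l(a_l\rho_l-\bar a_l\hat\rho_l)-\bar h_0\rho_1\rho_2\rho_3~,\nonumber\\
Q_k&=-h_k+\textstyle\sum_l(b_{lk}\rho_l-\bar b_{lk}\hat\rho_l)+\bar h_k\rho_1\rho_2\rho_3~,\nonumber\\
P_k&=f_k-\textstyle\sum_l(g_{lk}\rho_l-\bar g_{lk}\hat\rho_l)-\bar f_k\rho_1\rho_2\rho_3~.
\end{align}
The bars here are part of the names of real fluxes. Thus $G$ and $R_k$ are arbitrary real polynomials that are affine in each of $(z_0,z_1,z_2,z_3)=(\sigma,\rho_1,\rho_2,\rho_3)$.

For two such polynomials and $C\subset\{0,1,2,3\}$, define
\begin{equation}
\{A,B\}_C=\prod_{a\in C}(\partial'_a-\partial_a)\,A(z)B(z')\Big|_{z'_a=z_a\ (a\in C)}~.
\end{equation}
In one variable, $\{A_0+A_1z,B_0+B_1z\}=A_0B_1-A_1B_0$, so the bracket contracts the doublet indices in $C$ with $\epsilon$. It depends only on the $z_b,z'_b$ with $b\notin C$, and it is covariant under $SL(2,\R)^4$.

Each flux has one index on each two-torus. In Eqs.~(\ref{c1})--(\ref{c3}), the summed index gives a contraction in one $\rho$. Antisymmetrizing two indices of the same torus gives another, and antisymmetrizing the S-duality doublets gives a contraction in $\sigma$. The constraints become
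\begin{align}
\{R_j,R_k\}_{pq}&=0\qquad\mbox{for }p\in\{0,i\},\ q\in\{j,k\}~,\label{RR}\\
\{G,R_k\}_{0ik}\big|_{z_j'=z_j}&=0~.\label{GR}
\end{align}
The cases $p=0$ and $p=i$ of Eq.~(\ref{RR}) are Eqs.~(\ref{c1}) and (\ref{c3}), while Eq.~(\ref{GR}) is Eq.~(\ref{c2}). For comparison with the component lists of Ref.~\cite{CHLN}, three of the constant terms are
\begin{align*}
\{R_j,R_k\}_{0k}&:\quad g_{kk}h_j+g_{kj}h_k-b_{kk}f_j-b_{kj}f_k~,\\
\{Q_i,Q_k\}_{ij}&:\quad \bar b_{ki}h_k+h_i\bar b_{kk}-b_{ii}b_{jk}-b_{ji}b_{ik}~,\\
\{G,R_k\}_{0ik}&:\quad a_kb_{ik}+a_ib_{kk}+\bar g_{jk}e_0+e_kg_{ik}+e_ig_{kk}+\bar b_{jk}h_0-\bar a_jh_k+f_kq_j~.
\end{align*}
In Eq.~(\ref{GR}) we call $j$ the {\it free index}. It can be any index other than $0$ and $k$.

The flux contributions to the tadpoles are
\begin{equation}
N_0=\tfrac12\{F,H\}_{123}=\tfrac14\{G,G\}_{0123}~,\qquad N_k(\sigma)=\tfrac12\{G,R_k\}_{123}\big|_{\sigma'=\sigma}~.\label{N}
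\end{equation}
The coefficients of $1,\sigma,\sigma^2$ in $N_k$ are the D7-, I7- and NS7-brane contributions for branes transverse to the $k$-th torus. If the $I$-th stack has multiplicity $d^I_k$, the tadpole condition is $N_k(\sigma)=-\sum_Id_k^I(p_I+q_I\sigma)^2$.

\subsection{The Potential for $P=0$}

In the frame (\ref{frame}), put $\tau_0=\sigma$ and $Q_0=H$, and let $\mu=0,\dots,3$. Then $\W=\mathcal A+\I\mathcal B$, where $\mathcal A=F+\sum_\mu Q_\mu\re\tau_\mu$ and $\mathcal B=\sum_\mu Q_\mu\im\tau_\mu$. The K\"ahler potential is $K=-\sum\log(2\im\phi)$, summed over the seven moduli $\phi$. Since $\W$ is affine in each of them,
\begin{equation}
V_F=e^K\Big(\sum_\phi|\W^{(\phi)}|^2-3|\W|^2\Big)~,
\end{equation}
where the superscript means that $\phi$ is replaced by $\bar\phi$.

Under $\im\tau_\mu\propto e^{-\varphi}$, the terms of type $\mathcal{BB}$, $\mathcal{AB}$ and $\mathcal{AA}$ scale as the three terms of Eq.~(\ref{V}). The last is $e^K(|\mathcal A|^2+\sum_k|\mathcal A^{(\rho_k)}|^2)\geq0$. The mixed term is
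\begin{equation}
2e^K\im\Big(\overline{\mathcal A}\mathcal B-\sum_k\overline{\mathcal A^{(\rho_k)}}\mathcal B^{(\rho_k)}\Big)=-16\,e^K\prod_k\im\rho_k\ \sum_\mu N_\mu\im\tau_\mu~.
\end{equation}
Here we used $\{A,B\}=[A(\bar z)B(z)-A(z)B(\bar z)]/(z-\bar z)$ in each $\rho_k$, and $\{Q_\mu,Q_\nu\}_{123}=0$. The mixed term is positive when no $N_\mu$ is positive and some are negative. Together with (A) and Eq.~(\ref{slope}), this confirms (B) directly from $K$ and $\W$.

\subsection{Conditions for Supersymmetric Minkowski Vacua}

Suppose that $\W=d\W=0$ at $z_a=z_a^*$ and $\tau_k=t_k$. We adapt the variables to this point, in the spirit of Ref.~\cite{DGR}. First we replace $G$ by $G+\sum_kR_k\re t_k$ and $R_k$ by $R_k\im t_k$, which moves the vacuum to $\tau_k=\I$. This preserves the constraints. Indeed $\{R_l,R_k\}_{0ik}$ vanishes by Eq.~(\ref{RR}) for $l\neq k$, and by antisymmetry at $z_j'=z_j$ for $l=k$. We undo this step before computing any tadpole.

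Next we introduce
\begin{equation}
x_a=\frac{z_a-z_a^*}{\sqrt{2\im z_a^*}}~,\qquad y_a=\frac{z_a-\overline{z_a^*}}{\sqrt{2\im z_a^*}}~,\qquad \{y_a,x_a\}_a=\I~,
\end{equation}
and expand
\begin{equation}
A=\sum_{I\subset\{0,1,2,3\}}A_I\prod_{a\in I}x_a\prod_{a\notin I}y_a~.
\end{equation}
From now on, a bar on a polynomial, or ``c.c.'', conjugates its coefficients as a polynomial in the moduli. This exchanges $x_a$ and $y_a$, so a real polynomial has $A_{I^c}=\overline{A_I}$. Define $M=G+\I\sum_lR_l$. The vacuum equations and the reality of $G$ read
\begin{equation}
R_{k,\emptyset}=0~,\qquad M_\emptyset=M_a=0~,\qquad M_I-\overline{M_{I^c}}=2\I\sum_lR_{l,I}~.\label{vac}
\end{equation}
We call $v_k=(R_{k,0},R_{k,1},R_{k,2},R_{k,3})$ the {\it gradient} of $R_k$.

For the pair $(A,B)=(R_j,R_k)$, in either order, we call $\{0,i\}$ and $\{j,k\}$ its {\it blocks}. A set $\{p,q\}$ is {\it transversal} if it has one element in each block. Let $\{r,s\}$ be the complement of such a set. Equation~(\ref{RR}) says that, for all $I,I'\subset\{r,s\}$,
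\begin{equation}
A_IB_{I'pq}+A_{Ipq}B_{I'}=A_{Ip}B_{I'q}+A_{Iq}B_{I'p}~.
\end{equation}
Taking $(I,I')=(\emptyset,\emptyset)$, $(r,\emptyset)$, $(\emptyset,rs)$, $(r,r)$ and $(r,s)$, we obtain
\begin{align}
A_pB_q+A_qB_p&=0~,\label{a}\\
A_rB_{pq}&=A_{rp}B_q+A_{rq}B_p~,\label{b}\\
A_{pq}\overline{B_{pq}}&=A_p\overline{B_p}+A_q\overline{B_q}~,\label{c}\\
A_r\overline{B_s}+\overline{A_s}B_r&=A_{rp}B_{rq}+A_{rq}B_{rp}~,\label{d}\\
A_r\overline{B_r}+\overline{A_s}B_s&=A_{rp}\overline{B_{rp}}+A_{rq}\overline{B_{rq}}~.\label{e}
\end{align}

Equation~(\ref{GR}) also holds with $M$ in place of $G$. Its $y_j^2$ coefficient is
\begin{equation}
M_{ik}R_{k,0}+M_{0k}R_{k,i}+M_{0i}R_{k,k}=0~.\label{f}
\end{equation}
Its $x_jy_j$ coefficient is $\sum_I(-1)^{|I\setminus\{j\}|}M_I\overline{R_{k,I}}=0$. Adding the same equation with $i\leftrightarrow j$ leaves
\begin{equation}
M_{0k}\overline{R_{k,0k}}-M_{ij}R_{k,0k}+M_{ijk}R_{k,0}+M_{0ij}R_{k,k}=0~.
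\end{equation}
We eliminate $M_{0k}$, $M_{ijk}$ and $M_{0ij}$ by Eq.~(\ref{vac}), and use Eq.~(\ref{c}) for the terms with $l\neq k$. The imaginary part then gives
\begin{equation}
\im(M_{ij}R_{k,0k})=|R_{k,0k}|^2+|R_{k,0}|^2+|R_{k,k}|^2+2\re\sum_{l\neq k}\big(R_{l,0}\overline{R_{k,0}}+R_{l,k}\overline{R_{k,k}}\big)~.\label{g}
\end{equation}

\section{Supersymmetric Minkowski Flux Vacua with Three K\"ahler Moduli}

In this section all three $R_k$ are non-zero. We divide the vacua according to their gradients.

\subsection{Scenario with a Vanishing Gradient}

Suppose that $A=R_j$ has zero gradient, while $B=R_k$ has $B_r\neq0$ for some $r$. Equation~(\ref{b}) with $A\leftrightarrow B$ gives $A_{pq}=0$ for the two transversal sets that avoid $r$. By reality this holds for all four. Since $A\neq0$, we have $A_{0i}=\overline{A_{jk}}\neq0$. Applying Eq.~(\ref{b}) with $\{r,p\}$ equal to each block in turn gives $B_q=0$ for every $q$, a contradiction. Hence all three gradients vanish.

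Let $\{r,p\}=\{0,i\}$. Equations~(\ref{c}) and (\ref{e}) give $A_{rp}\overline{B_{rp}}=0$. If $A_{rp}\neq0$, then $B_{rp}=0$, and Eq.~(\ref{d}) gives $B_{rq}=0$ for $q=j,k$. This would force $B=0$. Therefore $R_{j,0i}=0$ whenever $i\neq j$, and
\begin{equation}
R_k=\lambda_k\,x_0x_ky_iy_j+\cc~,\qquad\lambda_k\neq0~.
\end{equation}
By Eq.~(\ref{vac}), $G$ has only components with two indices. By Eq.~(\ref{g}), $G_{0k}/\lambda_k$ is real. Thus, with real constants $c_k$,
\begin{equation}
\W=\sum_k(\tau_k-c_k)\,(\lambda_k\,x_0x_ky_iy_j+\cc)~.\label{fam1}
\end{equation}

\subsection{General Discussion for Non-Zero Gradients}

Let $D_i$ be the diagonal matrix with entries $+1$ on $\{0,i\}$ and $-1$ on $\{j,k\}$, so that $D_iD_j=D_k$. Splitting the gradients into their two blocks, we can write Eq.~(\ref{a}) as $v_j'\otimes v_k''+v_k'\otimes v_j''=0$. Hence
\begin{equation}
v_k\propto D_iv_j~,\quad\mbox{or $v_j$ and $v_k$ are supported in the same block.}\label{alt}
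\end{equation}

Suppose that both are supported in the block $\{a,b\}$, and let $\{c,d\}$ be the other block. Equation~(\ref{b}) with $q=c$ and $r=d$ gives $A_{cd}B_p=0$ for $p=a,b$. So $A_{cd}=0$, and likewise $B_{cd}=0$. Therefore $A=x_ay_b\,\mathsf A+\cc$ and $B=y_ax_b\,\mathsf B+\cc$, with non-zero polynomials $\mathsf A,\mathsf B$ in $z_c,z_d$.

The constraints $\{A,B\}_{ac}=\{A,B\}_{ad}=0$ now become $\{\mathsf A,\mathsf B\}_c=\{\mathsf A,\mathsf B\}_d=0$. The first says that $\mathsf A(\cdot,z_d)$ and $\mathsf B(\cdot,z_d')$ are proportional for all $z_d,z'_d$, and the second says the same for the other variable. It follows that
\begin{equation}
R_j=\alpha\,x_ay_b\,\ell_c\ell_d+\cc~,\qquad R_k=\beta\,y_ax_b\,\ell_c\ell_d+\cc~,\label{pair}
\end{equation}
where $\ell_c(z_c)$ and $\ell_d(z_d)$ are complex affine functions and $\alpha\beta\neq0$.

If some gradient has exactly two non-zero entries, Eq.~(\ref{alt}) confines all three gradients to those two positions. The following cases are therefore exhaustive.

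\subsubsection{A Gradient with at Least Three Non-Zero Entries}

By Eq.~(\ref{alt}), $v_l=\lambda_lD_l\nu$ for $l=1,2,3$, where $\lambda_l\neq0$ and the vector $\nu$ has at most one zero entry. Three non-zero complex numbers cannot be pairwise orthogonal, so we may assume $\re(\lambda_i\bar\lambda_j)\neq0$.

Apply Eq.~(\ref{c}) to $(R_i,R_j)$. Its left side is conjugated when $\{p,q\}$ is replaced by its complement. Comparing real parts for the four transversal sets gives $\re(R_{i,0}\overline{R_{j,0}})=\re(R_{i,k}\overline{R_{j,k}})$. Hence $|\nu_0|=|\nu_k|\neq0$.

Equation~(\ref{f}) reads $M_{ij}\nu_0-M_{0j}\nu_i+M_{0i}\nu_j=0$. Adding the equation with $i\leftrightarrow j$ gives $M_{ij}=0$. In Eq.~(\ref{g}), each term of the last sum is $\lambda_l\bar\lambda_k(|\nu_0|^2-|\nu_k|^2)=0$. We are left with
\begin{equation}
0=|R_{k,0k}|^2+2|\lambda_k\nu_0|^2~,
\end{equation}
which is impossible. Thus there is no vacuum in this case.

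\subsubsection{All Gradients Supported on Two Indices}

Call the two indices $a,b$, and choose $i$ so that $\{a,b\}$ is a block of $(R_j,R_k)$. Then Eq.~(\ref{pair}) applies. For the pair $(R_j,R_i)$ the set $\{a,b\}$ is transversal. So are $\{a,c\}$ and $\{b,d\}$, after exchanging $c$ and $d$ if necessary.

The coefficient $\mathsf C(z_c,z_d)$ of $x_ay_b$ in $R_i$ is non-zero, because $v_i\neq0$. The constraint $\{R_j,R_i\}_{ab}=0$ reads
\begin{equation}
\alpha\,(\ell_c\ell_d)(z)\,\bar{\mathsf C}(z')+\bar\alpha\,(\bar\ell_c\bar\ell_d)(z)\,\mathsf C(z')=0~.
\end{equation}
So $\ell_c$ and $\ell_d$ are real up to phases, and we set them to $1$ by $SL(2,\R)$ transformations. Now $R_j$ is a non-degenerate bilinear form in the doublets $a$ and $b$. The constraints $\{R_j,R_i\}_{ac}=\{R_j,R_i\}_{bd}=0$ then show that $R_i$ is also independent of $z_c,z_d$.

All three $R_l$ therefore lie in the real plane $\mathcal P=\{\gamma\,x_ay_b+\cc\}$, which consists of the real polynomials in $z_a,z_b$ that vanish at the vacuum. The bracket $\{\,,\}_{ab}$ is a Euclidean inner product on $\mathcal P$, and Eq.~(\ref{RR}) says that $R_i$ is orthogonal to $R_j$ and $R_k$.

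Write $G=\Gamma+z_c\Gamma_c+z_d\Gamma_d+z_cz_d\Gamma_{cd}$, with coefficients depending on $z_a,z_b$. For the free indices $d$ and $b$, Eq.~(\ref{GR}) gives respectively
\begin{equation}
\{\Gamma_c,R_l\}_{ab}=\{\Gamma_{cd},R_l\}_{ab}=0~,\qquad\mbox{and}\qquad \Gamma_{cd}\propto R_l~.
\end{equation}
The free indices $c$ and $a$ give the analogous conditions. For $l=j$ there is one free index in each block, so $\Gamma_{cd}=0$. The vacuum equations then put $\Gamma$, $\Gamma_c$ and $\Gamma_d$ in $\mathcal P$.

\begin{itemize}
\item $\{a,b\}=\{0,i\}$.

The free index $k$ shows that $\Gamma_j$ is orthogonal to both $R_i$ and $R_j$, so $\Gamma_j=0$. Likewise $\Gamma_k=0$. Then $M$ is a combination of $x_ay_b$ and $y_ax_b$ with zero gradient, so $M=0$ and $\sum_lR_l=0$. This is impossible, because $R_i$ is non-zero and orthogonal to the other two.

\item $\{a,b\}=\{j,k\}$.

The free index $i$ shows that $\Gamma_0$ is orthogonal to $R_j$, and hence proportional to $R_i$. Take $i=1$, move the vacuum to $\rho_2=\rho_3=\I$, and rotate $\mathcal P$ by the stabilizer of this point so that $R_1\propto1+\rho_2\rho_3$. With real coefficients, we obtain
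\begin{equation}
\W=(1+\rho_2\rho_3)(\kappa_0\sigma+\kappa_1\tau_1+\eta\rho_1+c)+(\rho_2-\rho_3)(\kappa_2\tau_2+\kappa_3\tau_3+\eta'\rho_1+c')~.\label{fam2}
\end{equation}
\end{itemize}

\subsubsection{Gradients along Three Different Axes}

Let $v_k$ be supported on the single index $a_k$, and let $b$ be the fourth index. By Eq.~(\ref{alt}), $\{a_j,a_k\}$ is a block of $(R_j,R_k)$, so Eq.~(\ref{pair}) applies to all three pairs. For the pair $(R_j,R_k)$, the factor $\ell_{a_i}$ must be proportional to $y_{a_i}$, since the pair $(R_j,R_i)$ forbids terms with $x_{a_j}x_{a_i}$ in $R_j$. With $E_k=x_{a_k}y_{a_i}y_{a_j}$, we get
\begin{equation}
R_k=L_k(z_b)E_k+\cc~,\qquad G=\sum_k\mu_k(z_b)E_k+\cc~,
\end{equation}
where the affine functions $L_k$ are proportional to one another. The form of $G$ follows from $G_\emptyset=G_b=0$. The remaining vacuum equations are
\begin{equation}
\mu_k(z_b^*)=-\I L_k(z_b^*)\neq0~.\label{mu}
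\end{equation}
Each $R_k$ has a free index $n\neq b$, and the $x_ny_n$ coefficient of Eq.~(\ref{GR}) gives
\begin{equation}
\re\{\mu_k,\bar L_k\}_b=0~.\label{remu}
\end{equation}

\begin{itemize}
\item $b\neq0$.

For $k\neq b$ the index $b$ is also free, and Eq.~(\ref{GR}) gives $\mu_k\bar L_k=\bar\mu_kL_k$. If $L_k$ and $\bar L_k$ are independent, expanding $\mu_k$ in this basis shows that it is a real multiple of $L_k$. If they are dependent, then $L_k$ and $\mu_k$ are real after removing a common phase, and Eq.~(\ref{remu}) gives the same conclusion. Either way Eq.~(\ref{mu}) is violated.

\item $b=0$.

Now $a_k=k$, and Eq.~(\ref{f}) gives $M_{0i}=0$. With Eq.~(\ref{mu}), this means $\mu_k=-\I L_k$. Equation~(\ref{remu}) becomes $\{L_k,\bar L_k\}_0=0$, so $L_k$ is real up to a phase. An $SL(2,\R)$ transformation of $\sigma$ makes all the $L_k$ constant. Restoring the original $\tau_k$, we obtain
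\begin{equation}
\W=\sum_k\big[(\tau_k-t_k)\,\lambda_k\,x_ky_iy_j+\cc\big]~,\qquad\lambda_k\neq0~.\label{fam3}
\end{equation}
\end{itemize}

\subsection{Tadpoles of the Three Families}

Up to $SL(2,\R)^4$ and a relabelling of the tori, every vacuum with all $R_k\neq0$ thus has one of the superpotentials (\ref{fam1}), (\ref{fam2}) and (\ref{fam3}). Substitution shows that all three satisfy Eqs.~(\ref{RR}) and (\ref{GR}). We evaluate Eq.~(\ref{N}) for each.

For the family (\ref{fam1}),
\begin{equation}
N_0=\tfrac12\sum_kc_k^2|\lambda_k|^2\geq0~,\qquad N_k=0~.
\end{equation}
For the family (\ref{fam2}),
\begin{equation}
N_0=-\kappa_0\eta~,\qquad N_1=-\kappa_1\eta~,\qquad N_2=-\kappa_2\eta'~,\qquad N_3=-\kappa_3\eta'~.
\end{equation}
The equations for $\rho_2$ and $\rho_3$ require both factors containing the $\tau_k$ to vanish. Their imaginary parts give
\begin{equation}
N_0\im\sigma+N_1\im\tau_1=\eta^2\im\rho_1~,\qquad N_2\im\tau_2+N_3\im\tau_3=\eta'^2\im\rho_1~.
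\end{equation}
For the family (\ref{fam3}),
\begin{equation}
N_0=0~,\qquad N_k=|\lambda_k|^2\im t_k>0~.
\end{equation}

In every case, either one of the four numbers is positive or all of them vanish. A transformation of $\sigma$ preserves $N_0$ and multiplies $N_k$ by a square $(p+q\sigma)^2$. So a positive $N_k$ gives a positive D7- or NS7-brane contribution in every frame. This proves (C).

Each family has a flat direction, and so does any superpotential that omits a K\"ahler modulus. At most six moduli can therefore be massive, in agreement with the isotropic result of Ref.~\cite{AMNR}.

\section{Supersymmetric Minkowski Vacua with Relaxed Tadpoles}

We now give two infinite sequences of vacua. All their fluxes are even integers, and all the moduli $S,T_k,U_k$ have positive real parts. Table~\ref{models} summarizes them.

\begin{table}[h]
\caption{Flux contributions to the tadpoles, numbers of branes, and numbers of massive complex moduli. All the other seven-brane contributions vanish.}
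\label{models}
\begin{center}
\begin{tabular}{|c||c|c||c|c||c|}\hline
Model & $N_0$ & $N_3$ & D3-branes & D7-branes & Massive moduli\\ \hline\hline
I $(n\geq1)$ & $-6n^2$ & $0$ & $16+6n^2$ & $0$ & $6$\\ \hline
II $(n\geq2)$ & $-4n^2$ & $-4n^2$ & $16+4n^2$ & $4n^2$ & $5$\\ \hline
\end{tabular}
\end{center}
\end{table}

\subsection{Model I: Two K\"ahler Moduli}

For an integer $n\geq1$, take $R_1=0$ and
\begin{align}
G&=2(1+\rho_2\rho_3)(\sigma\rho_1+3n^2)+6n(\sigma+\rho_1\rho_2\rho_3)~,\nonumber\\
R_2&=2(\sigma\rho_2-\rho_1\rho_3)~,\qquad R_3=2(\sigma\rho_3-\rho_1\rho_2)~.
\end{align}

To check the constraints, label each monomial by the set of its variables. The bracket over $C$ of two monomials vanishes unless $C$ is contained in their symmetric difference. For a monomial of $R_2$ and one of $R_3$, this difference is $\{0,1\}$ or $\{2,3\}$, so Eq.~(\ref{RR}) holds. For a monomial of $G$ and one of $R_k$, it either has at most two elements or equals $\{0,i,j\}$. So Eq.~(\ref{GR}) holds, and all the $N_k$ vanish. The D3-brane contribution is
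\begin{equation}
N_0=\tfrac12\big(12n^2+12n^2-36n^2\big)=-6n^2~.
\end{equation}
Its sign does not depend on the choice of origin for the axions. Real shifts $\tau_k\to\tau_k+c_k$ change it to $-6n^2-2c_2^2-2c_3^2$.

On the surface $\sigma=\rho_1$, $\rho_2=\rho_3$, both $R_k$ vanish and
\begin{equation}
\W=2(1+\rho_2^2)(\sigma^2+3n\sigma+3n^2)~.\label{surface}
\end{equation}
We choose both factors to vanish. The two derivatives normal to the surface then give $\tau_2=\tau_3$ and $3n+\I(\tau_2+\tau_3)=0$. Hence $\W=d\W=0$ at
\begin{equation}
\sigma=\rho_1=\tfrac n2\big(-3+\I\sqrt3\big)~,\qquad\rho_2=\rho_3=\I~,\qquad\tau_2=\tau_3=\tfrac32\I n~,
\end{equation}
for any $\tau_1$.

At this point $dR_2$ and $dR_3$ are independent, and their common kernel is tangent to the surface. The Hessian in the six moduli other than $\tau_1$ is therefore non-degenerate if that of Eq.~(\ref{surface}) is. This holds because both factors have simple zeros. The model has six massive moduli, the largest possible number. It contains no seven-branes, so the world-volume conditions are empty.

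\subsection{Model II: One K\"ahler Modulus}

For an integer $n\geq2$, let $Y=(\rho_1+\I)(\rho_2+\I)$ and $Z=1+\rho_1\rho_2$, and take
\begin{align}
\W&=\big[(\sigma-\I n^2)\,\Phi\,Y+\cc\big]+2Z\,\Psi~,\label{model2}\\
\Phi&=(\tau_3-1)\rho_3-\I(\tau_3+1)~,\qquad\Psi=\sigma+1-\tau_3-n^2\rho_3~.\nonumber
\end{align}
Thus $R_1=R_2=0$, so Eq.~(\ref{RR}) is trivial, and
\begin{align}
G&=-\big[(\sigma-\I n^2)(\rho_3+\I)Y+\cc\big]+2Z(\sigma+1-n^2\rho_3)~,\nonumber\\
R_3&=\big[(\sigma-\I n^2)(\rho_3-\I)Y+\cc\big]-2Z~.
\end{align}
Contracting in $\sigma$ and $\rho_3$, with primes for the second set of variables, we find
\begin{equation}
\{G,R_3\}_{03}=2(Y+\bar Y)Z'+2Z(Y'+\bar Y')=8(\rho_1\rho_2\rho_1'\rho_2'-1)~.
\end{equation}
A further contraction in $\rho_1$ or $\rho_2$ gives zero, so Eq.~(\ref{GR}) holds.

Among $Y$, $\bar Y$ and $Z$, the only non-zero brackets over $\{1,2\}$ are $\{Y,\bar Y\}_{12}=-4$ and $\{Z,Z\}_{12}=2$. Equation~(\ref{N}) then gives
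\begin{equation}
N_0=\tfrac12(-16n^2+8n^2)=-4n^2~,\qquad N_3(\sigma)=-4n^2~.
\end{equation}
We cancel these tadpoles with D3-branes and with unmagnetized D7-branes transverse to the third torus. The world-volume antisymmetry condition for these D7-branes involves only $R_1$ and $R_2$, which vanish. The Freed-Witten conditions of Ref.~\cite{CHLN} are proportional to the induced five-brane charges, which also vanish.

At the point
\begin{equation}
\sigma=\I n^2~,\qquad\rho_1=\rho_2=\I~,\qquad\rho_3=\frac{1+\I(n-1)}n~,\qquad\tau_3=1-n+\I n~,
\end{equation}
the five functions $\sigma-\I n^2$, $\rho_1-\I$, $\rho_2-\I$, $\Phi$ and $\Psi$ vanish, and so does $Z$. Each of the three terms in Eq.~(\ref{model2}) has two vanishing factors, so $\W=d\W=0$.

These five functions are local coordinates, because $\partial(\Phi,\Psi)/\partial(\tau_3,\rho_3)=-2n(1-\I)\neq0$. To second order,
\begin{equation}
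\W=-4\,\delta\sigma\,\Phi-4n^2(2-n+\I n)\,\delta\rho_1\delta\rho_2+2\I(\delta\rho_1+\delta\rho_2)\Psi+\dots~,
\end{equation}
which is non-degenerate. Five moduli are massive, while $\tau_1$ and $\tau_2$ are free. This completes the proof of (D). In this model $Q_3$ and $P_3$ are linearly independent, so it also shows that (A) and (B) fail for parallel seven-branes.

\section{Discussion and Conclusion}

We have determined when the fluxes $F$, $H$, $Q$ and $P$ can relax the tadpole conditions in Minkowski space. The cubic identity (\ref{cubic}) removes the S-dual flux whenever there are non-parallel seven-branes. A Minkowski or de Sitter vacuum then needs a positive flux contribution to the D3-brane tadpole. In particular, chiral AdS models with relaxed tadpoles, such as the Pati-Salam model of Ref.~\cite{CHLN}, cannot be lifted within the potential (\ref{V}) by changing these fluxes, by misaligning the magnetization, or by adding anti-branes. Quantum effects of the kind used in Ref.~\cite{KKLT}, and the further U-dual fluxes of Ref.~\cite{ACFI}, lie outside this result.

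In the factorized model, relaxation in a supersymmetric Minkowski vacuum is impossible when all three K\"ahler moduli enter the superpotential. Otherwise the D3-brane condition can be relaxed without bound, together with the seven-brane condition for one two-torus, but not for two.

Our counterexamples are vacua of the four-dimensional effective theory and satisfy all the constraints under which the conjecture was made. We do not claim a ten-dimensional construction for them. Both have non-zero singlets $\{Q_k,P_k\}_{123}$, which those constraints leave free. Combinations of this type are restricted if one demands an embedding in $N=8$ supergravity~\cite{AMNR}, and they act as tadpoles for exotic branes~\cite{LRR}. Whether string theory supplies the required sources is a separate question. Statements (A)--(C) remain valid if such further conditions are imposed.

\end{document}
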